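\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\bv{{\bf v}}
\def\bS{{\bf S}}
\def\bY{{\bf Y}}
\def\bU{{\bf U}}
\def\cP{{\cal P}}
\def\cN{{\cal N}}
\def\cL{{\cal L}}
\def\p{\mathfrak{p}}

\begin{document}

\begin{center}
{\bf One dimensional random walks killed on meeting one another}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it running head}: random walks killed on meeting

\noindent{\it key words}: non-colliding walks; transition probability; stable process; survival exponent; harmonic function

\noindent{\it AMS Subject classification}: Primary 60G50, Secondary 60G52, 60J45.

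\begin{abstract}
We study $k$ independent copies of a mean zero random walk on $\Z$, killed as soon as the difference of two of them enters a finite set $A$. The walkers may jump over one another, so the determinantal formula for simple walks does not apply. If the step has a finite moment of order greater than $2\vee(k-1)$, the killed transition probability behaves like a constant times $n^{-k^2/2}\sum_\omega g_A^\omega(\x)\widehat g_A^{\,\omega}(\y)$, with one term for each of the $k!$ orderings. For every aperiodic walk attracted to a stable law of index $1<\alpha<2$ a single product replaces the sum, uniformly in the space variables below the stable scale, and the survival probability varies regularly with a universal index $-\beta_k/\alpha$. For three walkers and a symmetric limit we find this exponent exactly, as the unique zero of an explicit one-dimensional integral.
\end{abstract}

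\begin{center}{\sc Contents}\end{center}

1.\, Introduction and main results

2.\, Preliminaries on the walks and their rescaled kernels

3.\, Results for the limit process

4.\, Proof of Theorem 1

5.\, Proof of Theorem 2

6.\, The exponent in case $k=3$

7.\, Appendices

References

\section{Introduction and main results}

Two independent walks on $\Z$ meet when their difference visits the origin. Questions about two walkers that avoid each other therefore belong to the theory of one walk killed on a finite set, which goes back to Kesten \cite{K}. For zero mean and finite variance, Uchiyama \cite{U1} showed that the killed transition probability is asymptotically a sum of two products of harmonic functions, one for each side of the set. In \cite{U2} he treated walks attracted to a stable law, where a single product remains if the limit has jumps of both signs. We solve the corresponding problem for any number $k$ of walkers. For $k\ge3$ the killing set is unbounded even in the difference coordinates, and the rate of decay is itself part of the problem.

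Simple walks of equal parity cannot exchange places without meeting. The formula of Karlin and McGregor \cite{KM} then gives Fisher's survival exponent $k(k-1)/4$ \cite{F}. For general steps, Eichelsbacher and K\"onig \cite{EK} and Denisov and Wachtel \cite{DW1,DW2} studied the event that the walkers keep their order. The event that they do not meet is larger, and it is the one that matters for coalescing walks and voter models (cf.\ \cite{NRS,MRV,SSY}). To our knowledge its exact asymptotics for $k\ge 3$ have not been obtained for walks that can cross. For stable steps the exponent has been studied through a non-rigorous expansion in powers of $\alpha-1$ \cite{GG}.

Let $S_n$ be a random walk on $\Z$ with step $X$, and put $p^n(x)=P[S_n-S_0=x]$. We assume that $EX=0$ and that, for each $x$, $p^n(x)>0$ for all large $n$. Fix $k\ge2$. We work under one of the following conditions.

\medskip
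(G)\; $E|X|^{b_*}<\infty$ for some $b_*>2\vee(k-1)$. We then put $\sigma^2=EX^2$, $c_n=\sigma\sqrt n$, $\alpha=2$, $\beta_k=k(k-1)/2$, and let $Y$ be a standard Brownian motion.

\smallskip
(S)\; For some increasing sequence $c_n$, the law of $S_n/c_n$ converges to that of $Y_1$, where $Y$ is a strictly stable process of index $1<\alpha<2$. We then put $b_*=\alpha$.

\medskip
Let $\bS_n=(S^1_n,\dots,S^k_n)$ consist of independent copies of the walk, started at $\x\in\Z^k$ under $P_\x$, and write $|\x|=\max_i|x_i|$. Given a finite non-empty set $A=-A\subset\Z$, define
$$\tau=\inf\{n\ge1: S^i_n-S^l_n\in A\mbox{ for some }i\ne l\},\qquad p_A^n(\x,\y)=P_\x[\tau>n,\ \bS_n=\y].$$
We call $\x$ {\it admissible} if $x_i-x_l\notin A$ for all $i\neq l$. A function $g$ is {\it harmonic} if $g(\x)=\sum_\y p^1_A(\x,\y)g(\y)$ for all $\x$.

Put $\Delta(\x)=\prod_{i<l}(x_l-x_i)$ and $\cN=\{\y\in\R^k:\Delta(\y)=0\}$. The $k!$ components $\omega$ of $\R^k\setminus\cN$ are called chambers. We set
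$$\Delta^\omega=|\Delta|{\bf 1}_\omega,\qquad \nu^\omega(\z)=\varkappa_k\Delta^\omega(\z)e^{-\frac12\sum z_i^2},\qquad \varkappa_k=\frac{(2\pi)^{-k/2}}{1!\,2!\cdots(k-1)!}.$$

\begin{Thm}\label{t1} Suppose (G). For each chamber $\omega$ the limit
$$g^\omega_A(\x)=\lim_{n\to\infty}E_\x[\Delta^\omega(\bS_n);\tau>n]$$
exists and is harmonic, and $g^\omega_A(\x)=\Delta^\omega(\x)+o(|\x|^{\beta_k})$ as $|\x|\to\infty$. Put $\widehat g^{\,\omega}_A(\y)=g_A^{-\omega}(-\y)$. For admissible $\x$ and $\y$, as $n\to\infty$,
\begin{align}
(\sigma^2n)^{k(k-1)/4}P_\x[\tau>n]&\longrightarrow\sum_\omega g^\omega_A(\x)\int\nu^\omega(\z)d\z,\label{1a}\\
(\sigma^2n)^{k^2/2}p^n_A(\x,\y)&\longrightarrow\varkappa_k\sum_\omega g^\omega_A(\x)\,\widehat g^{\,\omega}_A(\y).\label{1b}
\end{align}
We have $g^\omega_A(\x)>0$ if $\x\in\omega$ and all its gaps exceed $\max A$. If $X$ is unbounded, then $g_A^\omega>0$ everywhere.
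\end{Thm}

{\sc Remark 1.} (a)\, For $k=2$ the sum in (\ref{1b}) corresponds to the two-term formula of \cite{U1}. That paper needs only a finite variance and lets the space variables grow, so Theorem \ref{t1} does not supersede it.

(b)\, For $k\ge4$ the number $k-1$ in (G) cannot be lowered. For regularly varying tails of index between $k-2$ and $k-1$, even the probability of keeping the order decays more slowly than $n^{-k(k-1)/4}$ \cite{DW2}.

\medskip
Under (S) the walkers keep exchanging places on all scales, and the ordering is forgotten.

\begin{Thm}\label{t2} Suppose (S). There exist a number $\beta_k$ and a bounded, a.e.\ positive probability density $\nu$ on $\R^k$, both depending only on $k$ and $Y$, a sequence $q_n$ regularly varying with index $-\beta_k/\alpha$, and a harmonic function $g_A>0$, with the following properties.

{\rm (i)} As $n\to\infty$ and $|\x|/c_n\to0$, uniformly in $\x$,
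$$P_\x[\tau>n]\sim g_A(\x)\,q_n,$$
and the law of $\bS_n/c_n$ given $\tau>n$ converges to $\nu(\z)d\z$.

{\rm (ii)} As $n\to\infty$ and $(|\x|\vee|\y|)/c_n\to0$, uniformly for admissible $\x,\y$,
$$p^n_A(\x,\y)\sim\kappa\,g_A(\x)\,g_A(-\y)\,\frac{q_n^2}{c_n^k},\qquad \kappa=2^{(2\beta_k+k)/\alpha}\int\nu(\z)\nu(-\z)d\z .$$

{\rm (iii)} $\beta_2=\alpha-1$, and $\beta_{k-1}\le\beta_k<\beta_{k-1}+\alpha$ for $k\ge3$.
\end{Thm}

Thus $\beta_k$ grows at most linearly in $k$, in contrast with Fisher's quadratic exponent. Our main result identifies the first exponent that the theory of a single walk does not provide. Put
\begin{equation}\label{D}
\psi(u)=1+|u|^\alpha+|1+u|^\alpha,\qquad D(u)=1-\frac1{\psi(u)}-\frac1{\psi(-u)},
\end{equation}
and, for $\alpha-1<\beta<2\alpha-1$,
\begin{equation}\label{Phi}
\Phi(\beta)=\int_0^\infty\frac{u^{\alpha-\beta}-1}{\alpha-\beta}\,\frac{D(u)}{u^2}\,du,
\end{equation}
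where the first ratio means $\log u$ if $\beta=\alpha$. The function $\Phi$ is finite and strictly decreasing (Appendix B).

\begin{Thm}\label{t3} Suppose (S) with $Y$ symmetric. Then $\beta_3$ is the unique zero of $\Phi$ in $(\alpha-1,2\alpha-1)$.
\end{Thm}

\begin{Cor}\label{c1} Under the same assumptions the following hold for three walkers.

{\rm (i)} $E_\x\tau$ is finite if $\Phi(\alpha)=\int_0^\infty u^{-2}D(u)\log u\,du>0$, and infinite if $\Phi(\alpha)<0$.

{\rm (ii)} $\beta_3\sim3(\alpha-1)$ as $\alpha\downarrow1$, and $3-\beta_3\sim\sqrt{3\sqrt3\,(2-\alpha)/\pi}$ as $\alpha\uparrow2$.

{\rm (iii)} If $\alpha=3/2$, then $\beta_3<3/2$.
\end{Cor}

{\sc Remark 2.} (a)\, If the three pairs behaved independently, $\beta_3$ would equal $3(\alpha-1)$. This value is correct to first order at $\alpha=1$ and is exact at $\alpha=2$, but Corollary \ref{c1} shows that it is wrong in general. It equals $\alpha$ at $\alpha=3/2$, which is also the one-loop threshold found in \cite{VH} for branching and annihilating L\'evy flights. By (iii) the true exponent does not equal $\alpha$ there. We prove nothing about that particle system.

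(b)\, We have no explicit value of $\beta_k$ under (S) when $k\ge4$, or when $k=3$ and $Y$ is skewed. The sequence $q_n$ is allowed to depend on $A$ and on the law of $X$.

\medskip
Here is the plan of the proofs. We observe the killed system at times $L^j$ and rescale space. The transition kernels so obtained are shown to be close, in a weighted norm, to a kernel of finite rank. Under (S) the difficulty is that one walker can leave the others by a single long jump. The strict inequality $\beta_k<\beta_{k-1}+\alpha$ says that this strategy is not the dominant one, and it yields the spectral gap that we need. For Theorem \ref{t3} we view the limiting harmonic function as the potential of a charge on $\cN$. When $k=3$, scaling and symmetry determine this charge up to a constant, and the vanishing of the potential on $\cN$ becomes one equation for $\beta_3$. That equation always has the extra root $\alpha$, which has to be removed.

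Several ingredients come from elsewhere. Weighted norms are standard in the study of quasi-stationarity (cf.\ \cite{CV}). Building a harmonic function by strong approximation follows Denisov and Wachtel \cite{DW1,DW3}. Reducing a three-body contact problem to one variable and taking a Mellin transform is an idea from quantum mechanics, due to Skorniakov and Ter-Martirosian \cite{STM} and Danilov \cite{Da}.

Section 2 introduces the kernels and Section 3 analyses their limits. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 4, 5 and 6. Section 7 contains a lemma on products of kernels and the proof of Corollary \ref{c1}.

\section{Preliminaries on the walks and their rescaled kernels}

The letters $C$ and $c$ denote positive constants that may change from line to line.

\medskip
{\bf Classical facts.} The sequence $c_n$ varies regularly with index $1/\alpha$, and $S_{\lfloor nt\rfloor}/c_n$ converges to $Y$ in the Skorokhod topology. If $\p_t$ is the density of $Y_t$, then (cf.\ \cite{IL})
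\begin{equation}\label{llt}
\sup_x|c_np^n(x)-\p_1(x/c_n)|\to0,\qquad \sup_nE\Big|\frac{S_n-S_0}{c_n}\Big|^b<\infty\quad(0<b<b_*).
\end{equation}
Under (S) we may replace $X$ by $-X$, and so we suppose that $Y$ has positive jumps. Then, for $u>0$,
\begin{equation}\label{tail}
nP[X>uc_n]\to c_+u^{-\alpha}\ \ (c_+>0),\qquad P\Big[\sup_{s\le t}|Y_s|>u\Big]\le Ctu^{-\alpha}.
\end{equation}

{\bf Two walkers.} Let $H_n(u)$ be the probability that $\tau>n$ for two walkers with initial difference $u$.

\begin{lem}\label{two} $H_n(u)\to0$ as $n\to\infty$ and $u/c_n\to0$. Under (G), $H_n(u)\le C(1+|u|)/\sqrt n$.
\end{lem}
\begin{proof} Let $\tilde p^{\,j}$ be the $j$-step law of the difference, and fix $a\in A$. Decomposing the visits to $a$ at the first one gives
$$H_n(u)\le\frac{1+\sum_{j=1}^n[\tilde p^{\,j}(0)-\tilde p^{\,j}(a-u)]}{\sum_{j=0}^n\tilde p^{\,j}(0)}.$$
By the local limit theorem the denominator is of order $n/c_n$. The terms with $j\le\e n$ contribute at most $C\e^{1-1/\alpha}$ to the ratio in the limit, and the other terms are uniformly $o(1/c_n)$. This proves the first claim. By the Schwarz inequality the terms are non-negative. Their sum is therefore bounded by the potential function of the difference, which is $O(1+|u|)$ \cite[\S29]{S}.
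\end{proof}

{\bf Weighted norms.} Fix $0<b<b_*$. Under (G) we take $b>2\vee(k-1)$, and under (S) we shall take $b$ close to $\alpha$. Put
$$W(\y)=W_b(\y)=\prod_i(1+|y_i|)^b,$$
so that $W(\y+\z)\le W(\y)W(\z)$. For Borel functions, signed measures and kernels on $\R^k$ we use the norms
$$\|f\|=\sup|f|/W,\qquad\|\mu\|=\int W\,d|\mu|,\qquad\|K\|=\sup_\y\|K(\y,\cdot)\|/W(\y).$$
A density is identified with its measure, and $h\otimes\nu$ is the kernel $h(\y)\nu(d\z)$.

\medskip
{\bf Kernels.} Let $\bY$ consist of $k$ independent copies of $Y$, and put $\zeta=\inf\{t\ge0:\bY_t\in\cN\}$. For $L>1$ define
$$T_L(\y,\cdot)=P_\y[\zeta>L-1,\ L^{-1/\alpha}\bY_{L-1}\in\cdot\,].$$
By scaling, $T_LT_{L'}=T_{LL'}$. For a partition $\cP$ of $\{1,\dots,k\}$, let $T^\cP_L$ be the same kernel with only collisions inside blocks counted. It is the tensor product of the kernels of the blocks.

Let $\bU$ be uniform on $[-\frac12,\frac12)^k$ and independent of the walks, and let $[\y]$ be the lattice point with $\y-[\y]$ in this cube. For a centre $\bv\in\Z^k$ and $n<m$, put
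\begin{align*}
\mu^{\x,\bv}_n&=P_\x[\tau>n,\ (\bS_n-\bv+\bU)/c_n\in\cdot\,],\\
K^\bv_{n,m}(\z,\cdot)&=P_{\bv+[c_n\z]}[\tau>m-n,\ (\bS_{m-n}-\bv+\bU)/c_m\in\cdot\,].
\end{align*}
We omit $\bv$ when it is zero. The Markov property gives $\mu^{\x,\bv}_nK^\bv_{n,m}=\mu^{\x,\bv}_m$ and $K^\bv_{n,m}K^\bv_{m,l}=K^\bv_{n,l}$. Ignoring the killing and using (\ref{llt}), we get
\begin{equation}\label{free}
\|T_L\|\le C,\qquad\|K^\bv_{n,m}\|\le C,\qquad\|\mu_n^{\x,\bv}\|\le CW((\x-\bv)/c_n).
\end{equation}
We may also ignore only the collisions of the $i$-th walker. That walker then contributes a factor at most $C(1+|y_i|L^{-1/\alpha})^b$. Hence, for $\eta>0$,
\begin{equation}\label{far}
\|T_L(\y,\cdot)\|\le C_\eta L^{-b/\alpha}\,\|T'_L\|\,W(\y)\qquad\mbox{if }|y_i|\ge\eta L^{1/\alpha},
\end{equation}
where the prime refers to the system without the $i$-th walker. The same bound holds for $T_L^\cP$, and for $K^\bv_{n,m}$ when $c_m/c_n\ge L^{1/\alpha}/2$. In inductions on $k$, the empty system has kernel $1$ and exponent $\beta_0=0$.

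We say that $(\bv,n)$ is {\it $\eta$-adapted to $\cP$} if $|v_i-v_l|\le\eta c_n$ for $i,l$ in the same block and $|v_i-v_l|\ge c_n/\eta$ otherwise. Note that $(0,n)$ is always adapted to the partition with one block. For fixed $L>1$ and $\cP$ we consider the limit procedure
\begin{equation}\label{proc}
n\to\infty,\quad m/n\to L,\quad\eta\to0,\quad(\bv,n)\mbox{ is $\eta$-adapted to }\cP.
\end{equation}

\begin{lem}\label{conv} The map $\z\mapsto T^\cP_L(\z,\cdot)$ is norm continuous. Under (\ref{proc}), $\|K^\bv_{n,m}(\z,\cdot)-T^\cP_L(\z,\cdot)\|\to0$ locally uniformly in $\z$.
\end{lem}
\begin{proof} Both claims follow if $K^\bv_{n,m}(\z_n,\cdot)\to T_L^\cP(\z,\cdot)$ in norm whenever $\z_n\to\z$. Realize the convergence $(\bS_{\lfloor n\cdot\rfloor}-\bv)/c_n\to\bY$ almost surely, and let $\zeta$ refer to collisions inside blocks.

We first show that $\tau/n\to\zeta$ in probability in $[0,\infty]$. By quasi-left-continuity, the first time that two coordinates in a block are within distance $\e$ increases to $\zeta$ as $\e\downarrow0$. Rescaled distances between different blocks tend to infinity. Hence $\liminf\tau/n\ge\zeta$. Conversely, let $\rho$ be the first time that two walkers are within distance $\e c_n$. Then $\limsup\rho/n\le\zeta$. For each $\delta>0$, Lemma \ref{two} and the strong Markov property make $\limsup P[\tau>\rho+\delta n]$ small with $\e$. This proves the convergence.

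The law of $\zeta$ has no atom in $(0,\infty)$, because $\bY_t$ has a density. Put $t=L-1$, take $0<t'<t$, and suppress the killing after time $t'$ for $\bY$ and after time $\lfloor t'n\rfloor$ for $\bS$. In the limit this changes each measure by a mass $P_\z[t'<\zeta\le t]$, which is small for $t'$ near $t$. The modified measures have convergent total masses, and their densities converge pointwise by (\ref{llt}) applied to the last, free stretch. Scheff\'e's lemma gives convergence in total variation. The weight $W$ may be inserted because (\ref{free}) also holds for a larger $b$.
\end{proof}

{\bf From integral to local estimates.} The density of $\mu_n^\x$ is $\varphi^\x_n(\z)=c_n^kp^n_A(\x,[c_n\z])$. By (\ref{llt}) the kernels $K_{\lfloor n/2\rfloor,n}$ have uniformly bounded densities, so
\begin{equation}\label{sup}
\varphi^\x_n\le CP_\x[\tau>n/2].
\end{equation}
Reversing the order of the steps gives $p^n_A(\z,\y)=p_A^n(-\y,-\z)$ for admissible points. With $n'=\lfloor n/2\rfloor$ and $n''=n-n'$, it follows that for admissible $\y$
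\begin{equation}\label{glue}
p^n_A(\x,\y)=c_{n''}^{-k}\int\varphi^\x_{n'}(\z)\,\varphi^{-\y}_{n''}(-\z c_{n'}/c_{n''})\,d\z .
\end{equation}
If the normalized densities converge in $L^1$ and stay bounded, they converge in $L^2$. Since $c_{n'}/c_{n''}\to1$, we may then pass to the limit in (\ref{glue}).

\section{Results for the limit process}

\begin{Prop}\label{limit} As $L\to\infty$,
\begin{equation}\label{gap}
\|L^{\beta_k/\alpha}T_L-\Pi\|\to0,
\end{equation}
where $\Pi$ is as follows. Under (G), $\Pi=\sum_\omega\Delta^\omega\otimes\nu^\omega$. Under (S), (\ref{gap}) holds for all $b$ sufficiently close to $\alpha$, with some $\beta_k\in[\beta_{k-1},\beta_{k-1}+\alpha)$ and $\Pi=h\otimes\nu$. Here $\nu$ is a probability equivalent to Lebesgue measure, and $h$ is continuous, zero on $\cN$ and positive elsewhere. Moreover $\nu(h)=1$, $T_Lh=L^{-\beta_k/\alpha}h$ and $\nu T_L=L^{-\beta_k/\alpha}\nu$.
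\end{Prop}

The proof is by induction on $k$.

\subsection{The Brownian case}

Brownian motion killed on $\cN$ has transition density $\det[\p_t(z_l-y_i)]$ within each chamber \cite{KM}. By the Harish-Chandra--Itzykson--Zuber formula \cite{IZ}, $\det[e^{u_iz_l}]$ equals $\Delta({\bf u})\Delta(\z)/\prod_{j<k}j!$ times an average of exponentials $e^{r}$ with $|r|\le k|{\bf u}||\z|$. With ${\bf u}=\y/\sqrt L$, $s=1-1/L$ and $L\ge2$, the density of $L^{\beta_k/2}T_L(\y,\cdot)$ is therefore
$$\varkappa_ks^{-k^2/2}\sum_\omega\Delta^\omega(\y)\Delta^\omega(\z)\exp\Big\{-\frac{\sum z_i^2}{2s}+O(|{\bf u}|^2+|{\bf u}||\z|)\Big\}.$$
Note that $|\Delta|\le W_{k-1}$. Hence the points $|\y|\le\eta\sqrt L$ contribute arbitrarily little to the norm in (\ref{gap}) if $\eta$ is small and $L$ is large. On the remaining points $|\Delta|/W\to0$. There $L^{\beta_k/2}\|T_L(\y,\cdot)\|/W(\y)\to0$ as well, by (\ref{far}), the induction hypothesis and $b>\beta_k-\beta_{k-1}$. \qed

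\medskip
The semigroup property gives $\Pi^2=\Pi$, that is, $\nu^\omega(\Delta^\omega)=1$.

\subsection{The stable case}

\begin{lem}\label{irr} {\rm (i)} $P[\sup_{s\le t}|Y_s-f(s)|<\e]>0$ for all $t,\e>0$ and all Lipschitz $f$ with $f(0)=0$.

{\rm (ii)} For $\y\notin\cN$, $T_L(\y,\cdot)$ is equivalent to Lebesgue measure.
\end{lem}
\begin{proof} (i) For some $C$, both events $\{\sup_{s\le1}|Y_s|\le C,\ \pm Y_1\ge1\}$ have positive probability. Divide $[0,t]$ into intervals of small length $r$. On each interval prescribe the rescaled event whose sign opposes the current value of $Y-f$. Since $r=o(r^{1/\alpha})$, the deviation remains $O(r^{1/\alpha})$.

(ii) Absolute continuity is clear. Let $t=L-1$ and $\z\notin\cN$, and choose $d$ with $y_i-d<z_l-2$ for all $i,l$. Split each coordinate into its jumps exceeding $1$ and an independent remainder. By (i), with positive probability all the remainders stay within $\e$ of $f(s)=-d\,(1\wedge 2s/t)$. Let the $i$-th coordinate have exactly one large jump, at a time in $(t/2,t)$ and of size within $2\e$ of $z_i-y_i+d$. For small $\e$ no collision occurs. Given the remainders, $\bY_t$ has a positive density on the cube of radius $\e$ about $\z$. Countably many such cubes cover $\R^k\setminus\cN$.
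\end{proof}

Assume Proposition \ref{limit} for $k-1$ coordinates, and put $\vartheta=\beta_{k-1}/\alpha$.

\begin{lem}\label{max} For the system of $k-1$ coordinates there is $\delta>0$ such that, uniformly for $\y$ in a bounded set, $R\ge1$ and $L\ge3$,
$$P_\y\Big[\zeta>L-2,\ \sup_{s\le L-2}|\bY_s|>RL^{1/\alpha}\Big]\le CR^{-\delta}L^{-\vartheta}.$$
\end{lem}
\begin{proof} Take $b<b'=b+\delta<\alpha$, both allowed by the induction hypothesis. Cover $[0,L-2]$ by the intervals $[t-1,2t-1]$ with $t=1,2,4,\ldots\le L-1$. For one such interval, let $\bY^*$ have as its coordinates the suprema of $t^{-1/\alpha}|Y^i_s|$ over the interval. The conditional probability of surviving from time $2t-1$ to time $L-2$ is at most $C(t/L)^\vartheta W_b(\bY^*)$; this bound is trivial if $2t\ge L-1$. The contribution of the interval is thus at most
\begin{align*}
&C(t/L)^\vartheta E_\y\big[W_b(\bY^*);\ |\bY^*|>R(L/t)^{1/\alpha},\ \zeta>t-1\big]\\
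&\qquad\le CR^{-\delta}(t/L)^{\vartheta+\delta/\alpha}E_\y[W_{b'}(\bY^*);\ \zeta>t-1].
\end{align*}
By (\ref{tail}) and the induction hypothesis for $b'$, the last expectation is at most $Ct^{-\vartheta}$. Now sum over $t$.
\end{proof}

\begin{lem}\label{log} There is a compact set $G\subset\R^k\setminus\cN$ such that, for large $L$,
$$a(L):=\inf_{\y\in G}T_L(\y,G)\ge cL^{-\vartheta-1}\log L .$$
\end{lem}
\begin{proof} Let $G'\subset\R^{k-1}$ be the set of points of norm at most $k$ whose gaps are all at least $1$. Start $k-1$ coordinates within distance $1/4$ of $G'$. By the induction hypothesis and Lemma \ref{max}, there is $R\ge k$ such that, for large $L$,
\begin{equation}\label{conf}
P\Big[\zeta>L-2,\ \bY_{L-2}\in L^{1/\alpha}G',\ \sup_{s\le L-2}|\bY_s|\le RL^{1/\alpha}\Big]\ge cL^{-\vartheta}.
\end{equation}
Put $G=G'\times[R+1,R+6]$. For a start in $G$, let $E_L$ be the following event.
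\begin{itemize}
\item During $[0,1]$ the last coordinate makes one jump of size in $[R+3,R+4]L^{1/\alpha}$. Apart from this jump, every coordinate moves by less than $1/4$.
\item During $[1,L-1]$ the last coordinate moves by less than $L^{1/\alpha}$, and the others behave as in (\ref{conf}).
\end{itemize}
Jumps of the prescribed size have intensity $c/L$ and are independent of the rest of the path. So Lemma \ref{irr}(i) gives $P_\y[E_L]\ge cL^{-\vartheta-1}$ for $L\ge L_0$, with $L_0$ large. On $E_L$ there is no collision and $\bY_{L-1}\in L^{1/\alpha}G$. Hence $a(L)\ge cL^{-\vartheta-1}$ for $L\ge L_0$.

On $E_u$ we have $Y^k_1\in[R+3,R+5]u^{1/\alpha}$. The events $E_u$ with $u=4^j\ge L_0$ are therefore disjoint. The Markov property at the times $u-1$ and scaling give
$$T_L(\y,G)\ge\sum_{u=4^j\in[L_0,L/L_0]}P_\y[E_u]\,a(L/u)\ge cL^{-\vartheta-1}\log L.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit} under (S)]
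Let $r$ be the spectral radius of $T=T_2$. Since $T_L^{\,i}(\y,G)\ge a(L)^i$ on $G$, Lemma \ref{log} with a large $L=2^j$ gives
\begin{equation}\label{rad}
r\ge a(2^j)^{1/j}>2^{-\vartheta-1}.
\end{equation}
The middle member does not depend on $b$.

By Lemma \ref{conv}, the kernel ${\bf 1}(|\y|\le L^{1/\alpha})T_L(\y,\cdot)$ is a norm limit of kernels of finite rank. By (\ref{far}), the rest of $T_L$ has norm at most $CL^{-\vartheta-b/\alpha}$. So the essential spectral radius of $T$, on functions and on measures, is at most $2^{-\vartheta-b/\alpha}$. This is less than $r$ if $b$ is close to $\alpha$.

A positive operator on a Banach lattice whose essential spectral radius is less than its spectral radius $r$ has a non-zero, non-negative eigenvector for $r$ \cite{N}. We obtain $Th=rh$ and $\nu T=r\nu$. By Lemmas \ref{conv} and \ref{irr}, $h$ and $\nu$ have the stated continuity and positivity. Normalize them by $\nu(1)=\nu(h)=1$.

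Suppose $Tf=\lambda f$ with $|\lambda|=r$ and $f\ne0$. Then $f$ is not a.e.\ zero. We have $r|f|\le T|f|$, and both sides have the same $\nu$-integral. Equality thus holds at some $\y\notin\cN$, so $f$ has a.e.\ constant argument. It follows that $\nu(f)\ne0$ and $\lambda=r$. Applying this to $f-\nu(f)h$ shows that $f=\nu(f)h$. The equation $Tf-rf=h$ has no solution, since $\nu(h)\neq0$. So $r$ is algebraically simple and the rest of the spectrum lies in a smaller disc. Therefore $\|r^{-j}T^j-h\otimes\nu\|\to0$.

Each $T_L$ commutes with $T$, so $T_Lh=\lambda(L)h$. The function $\lambda$ is positive, multiplicative and bounded, hence of the form $L^{-\beta_k/\alpha}$. Writing $L=2^jL'$ with $1<L'\le2$ gives (\ref{gap}), and then $\nu T_L=L^{-\beta_k/\alpha}\nu$. In particular
\begin{equation}\label{h}
h(\y)=\lim_{t\to\infty}t^{\beta_k/\alpha}P_\y[\zeta>t],
\end{equation}
and $\nu$ is the limit law of $t^{-1/\alpha}\bY_t$ given $\zeta>t$. So $\beta_k$, $h$ and $\nu$ do not depend on $b$, and $\beta_k\ge\beta_{k-1}$. Finally, (\ref{rad}) says that $\beta_k<\beta_{k-1}+\alpha$.
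\end{proof}

Clearly $\beta_1=0$. The difference of two coordinates is a symmetric stable process, whose hitting time of a point has a tail of order $t^{1/\alpha-1}$ \cite{P}. Hence $\beta_2=\alpha-1$, which completes Theorem \ref{t2}(iii).

\subsection{Comparison with the kernels of the walks}

From now on $b$ is such that, for every $j\le k$, (\ref{gap}) holds for $j$ coordinates and $b>\beta_j-\beta_{j-1}$. Let $\beta_\cP$ be the sum of the exponents of the blocks of $\cP$, and $\Pi^\cP$ the tensor product of their kernels $\Pi$. Then (\ref{gap}) extends to $T^\cP_L$. Under (S) we write $\Pi^\cP=h_\cP\otimes\nu_\cP$.

\begin{Prop}\label{approx} With the upper limit taken under (\ref{proc}),
$$\lim_{L\to\infty}\limsup\|L^{\beta_\cP/\alpha}K^\bv_{n,m}-\Pi^\cP\|=0.$$
\end{Prop}
\begin{proof} It suffices to show that $\limsup\|K^\bv_{n,m}-T^\cP_L\|=o(L^{-\beta_\cP/\alpha})$. We use induction on $k$. The points $|\z|\le L^{1/\alpha}$ contribute nothing, by Lemma \ref{conv}. If $|z_i|>L^{1/\alpha}$, let $\cP'$ be $\cP$ with $i$ removed. By (\ref{far}) and the induction hypothesis, each of the two kernels contributes at most $CL^{-(b+\beta_{\cP'})/\alpha}$ in the limit. This is enough, since $b+\beta_{\cP'}>\beta_\cP$.
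\end{proof}

\section{Proof of Theorem \ref{t1}}

Suppose (G). Put $\beta=\beta_k$ and $e_n(\x)=E_\x[\Delta^\omega(\bS_n);\tau>n]$.

\begin{lem}\label{one} For some $0<\delta<1/2$ and all $n$ and $\x$,
$$|e_n(\x)-\Delta^\omega(\x)|\le Cn^{\beta/2-\delta}W(\x/\sqrt n).$$
\end{lem}
\begin{proof} We may take $n$ large. Let ${\bf B}$ be Brownian motion from $\x$ with variance $\sigma^2$ in each coordinate, and let $\zeta$ be its collision time. Since $\Delta$ is a harmonic polynomial, $E[\Delta^\omega({\bf B}_n);\zeta>n]=\Delta^\omega(\x)$.

As $b>2$, strong approximation \cite{Sa} gives a coupling with $P[\sup_{s\le n}|\bS_{\lfloor s\rfloor}-{\bf B}_s|>r]\le Cnr^{-b}$. Take $r=n^{1/2-2\e}$ and $l=n^{1-2\e}$, with $\e$ so small that $nr^{-b}\le n^{-\e}$. Let $\tau'$ and $\zeta'$ be the first times that two coordinates of $\bS$ and of ${\bf B}$, respectively, are within distance $2r+\max A$. Apply the strong Markov property to each process in its own filtration. Lemma \ref{two} and its Brownian analogue give
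$$P[\tau>\tau'+l]+P[\zeta>\zeta'+l]\le Cr/\sqrt l=Cn^{-\e}.$$
Also $P[|\zeta-n|\le l]\le Cl/n$, since a Brownian passage time has density at most $C/t$.

When the two paths are within distance $r$, $\tau\le n$ implies $\zeta'\le\tau$, and $\zeta\le n$ implies $\tau'\le\zeta$. So, outside an event of probability $Cn^{-\e}$, the events $\{\tau>n\}$ and $\{\zeta>n\}$ coincide and
$$|\Delta^\omega(\bS_n/\sqrt n)-\Delta^\omega({\bf B}_n/\sqrt n)|\le Cn^{-2\e}W({\bf B}_n/\sqrt n).$$
On the exceptional event we use H\"older's inequality and $|\Delta|^{b/(k-1)}\le W$.
\end{proof}

By Proposition \ref{approx}, for each large integer $L$ we have $\|K_{n,Ln}\|\le(\|\Pi\|+1)L^{-\beta/2}$ for all large $n$. Fix $L$ with $L^{\delta/2}\ge\|\Pi\|+1$, iterate, and use (\ref{free}). This gives
\begin{equation}\label{apri}
\|\mu^\x_m\|\le C(m/n)^{(\delta-\beta)/2}\,W(\x/\sqrt n)\qquad(m\ge n\ge1).
\end{equation}
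For $2m\le m'\le4m$, the Markov property at time $m$ and Lemma \ref{one} yield
$$|e_{m'}(\x)-e_m(\x)|\le Cm^{\beta/2-\delta}\|\mu^\x_m\|\le Cn^{\beta/2-\delta}(m/n)^{-\delta/2}W(\x/\sqrt n).$$
Summing along $m=2^jn$ shows that $e_m(\x)$ converges to a limit $g^\omega_A(\x)$, and that
$$|e_m(\x)-\Delta^\omega(\x)|\le Cn^{\beta/2-\delta}W(\x/\sqrt n)\qquad(m\ge2n).$$
The choice $n=1+|\x|^2$ gives the behaviour of $g_A^\omega$ at infinity. The choice $n=1$ gives $e_m\le CW$, so $g^\omega_A$ is harmonic by dominated convergence.

Put $\tilde\mu_n=c_n^\beta\mu^\x_n$. The addition of $\bU$ changes $e_n(\x)$ by at most $Cn^{(\beta-1)/2}\|\mu^\x_n\|$, which tends to zero by (\ref{apri}). Hence $\tilde\mu_n\Pi\to\sum_\omega g^\omega_A(\x)\nu^\omega$. Given $0<\e<1$, Proposition \ref{approx} provides $L$ such that, for $n=\lfloor m/L\rfloor$ and all large $m$,
$$\|\tilde\mu_m-\tilde\mu_n\Pi\|\le\e\|\tilde\mu_n\|.$$
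This shows first that $\|\tilde\mu_m\|$ is bounded, and then that $\tilde\mu_m\to\sum_\omega g_A^\omega(\x)\nu^\omega$ in norm. Taking total masses gives (\ref{1a}). Relation (\ref{1b}) follows from (\ref{sup}) and (\ref{glue}), because $2\beta+k=k^2$ and
$$\int(\nu^\omega)^2d\z=2^{-k^2/2}\varkappa_k\,\nu^\omega(\Delta^\omega)=2^{-k^2/2}\varkappa_k .$$

It remains to prove positivity. Let $\x\in\omega$ have gaps exceeding $\max A$, and let $s<s'$ be two possible steps. If the walkers to the left of a gap take the step $s$ and the others take $s'$, that gap widens and the other gaps are unchanged. Doing this $m$ times for each gap leads to a point of $\omega$ of norm $O(m)$ with all gaps at least $m$. There $g^\omega_A>0$ if $m$ is large, and harmonicity gives $g^\omega_A(\x)>0$. If $X$ is unbounded, a point such as $\x$ can be reached from anywhere in one step. \qed

\section{Proof of Theorem \ref{t2}}

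Suppose (S). We first fix the constants. Put $M=12k$ and
$$G_*=\{\z:|\z|\le M,\ |z_i-z_l|\ge2\mbox{ for all }i\ne l\}.$$
Choose $B$ so that, for every $\cP$, we have $B\ge\|\nu_\cP\|+1$, and $W\le Bh_\cP$ at all points of norm at most $M+1$ whose gaps within blocks are at least $1/2$. Choose $\e$ so small that Lemma \ref{prod} (Appendix A) applies to each $\Pi^\cP$, with the right side of (\ref{A1}) less than $\frac12\nu_\cP(G_*)$.

By Proposition \ref{approx} there are an integer $L\ge5$, a number $\eta<1/(2M+1)$ and an index $j_0$ with the following property. Writing $n_j=L^j$, for $j\ge j_0$ we have $c_{n_{j+1}}\ge2c_{n_j}$ and
\begin{equation}\label{near}
\|L^{\beta_\cP/\alpha}K^\bv_{n_j,n_{j+1}}-\Pi^\cP\|\le\e\quad\mbox{if $(\bv,n_j)$ is $\eta$-adapted to }\cP.
\end{equation}
We increase $j_0$ as needed in the next proof. Define
$$G^\x_j=\{\z:|\z|\le M,\ |z_i-z_l+(x_i-x_l)/c_{n_j}|\ge1\mbox{ for all }i\ne l\}.$$
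The following lemma says that surviving walkers have a fair chance to be well separated, wherever they started. It is the source of the uniformity in Theorem \ref{t2}.

\begin{lem}\label{sep} $\|\mu^{\x,\x}_{n_j}\|\le C\mu^{\x,\x}_{n_j}(G^\x_j)$ for all $\x\in\Z^k$ and $j\ge j_0$, and both sides are positive.
\end{lem}
\begin{proof} Write $\mu_j=\mu^{\x,\x}_{n_j}$, $d_j=c_{n_j}$ and $R_j=\|\mu_j\|/\mu_j(G_j^\x)$. All constants below are independent of $\x$.

{\it The first index.} Let $d=d_{j_0}$. By (\ref{tail}) there is a possible step in each interval $[5i,5i+1]d$, $1\le i\le k$. Assign one of these steps to each walker in turn. A walker already placed is at distance less than $2d$ from at most one of the $k$ candidate positions. So all the gaps can be made at least $2d$. Then let all the walkers follow the same closed path of $n_{j_0}-1$ steps. This gives $\mu_{j_0}(G^\x_{j_0})\ge c$, and $R_{j_0}\le C$ by (\ref{free}).

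{\it An arbitrary index.} We claim that $K^\x_{n_j,n_{j+1}}(\z,G^\x_{j+1})\ge c$ for $\z\in G^\x_j$. By (\ref{free}) this implies
\begin{equation}\label{step}
R_{j+1}\le CR_j .
\end{equation}
Divide the time interval into $k$ windows of nearly equal length. Let the walker of rank $i$ from the left make one step of size in $[4i,4i+1]d_{j+1}$ during window number $k+1-i$. Let the partial sums of its other steps stay within $d_j/4$. The gaps then never fall below $d_j/2-1>\max A$, and the final rescaled position lies in $G^\x_{j+1}$.

For each walker, the number of possible times for the long step is of order $n_j$, and different times give disjoint events. By (\ref{tail}) the long step has probability of order $1/n_j$. By Lemma \ref{irr}(i) and the invariance principle, the condition on the other steps has probability bounded below. This proves the claim.

{\it A run of adapted indices.} Suppose that $(\x,n_j)$ is $\eta$-adapted to the same $\cP$ for $j_1\le j\le j_2$. For these $j$ we have $G^\x_j\supset G_*$, and $W\le Bh_\cP$ on $G^\x_j$. Let $\mu'_{j_1}$ be the restriction of $\mu_{j_1}$ to $G^\x_{j_1}$, and put $\mu'_j=\mu'_{j_1}K^\x_{n_{j_1},n_j}$. By (\ref{near}), Lemma \ref{prod} applies with $\mu'$ as the reference sequence. For $j_1<j\le j_2$ it gives
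$$\|\mu_j\|\le CR_{j_1}\,\mu'_j(h_\cP),\qquad\mu_j(G^\x_j)\ge\mu'_j(G_*)\ge c\,\mu'_j(h_\cP).$$
So $R_j\le CR_{j_1}$, however long the run is.

Each ratio $|x_i-x_l|/d_j$ at least halves when $j$ increases by one. If none of the ratios lies in $(\eta,1/\eta)$, then $(\x,n_j)$ is adapted to some partition. Hence the indices $j\ge j_0$ consist of a bounded number of runs and a bounded number of further indices. Together with (\ref{step}) this proves the lemma.
\end{proof}

{\bf The sequence $q_n$.} From now on the centre is $0$ and $\cP$ has one block. Put $\mu^*_{n_{j_0}}=\nu$ and $\mu_n^*=\nu K_{n_{j_0},n}$ for $n>n_{j_0}$, and let $q_n=\mu^*_n(1)$. By Lemma \ref{prod}, the four quantities $\|\mu^*_{n_j}\|$, $\mu^*_{n_j}(h)$, $q_{n_j}$ and $q_{n_{j+1}}$ are comparable. Since $q_n$ decreases, (\ref{free}) gives, for large $n$,
$$\|\mu^*_n\|\le Cq_n,\qquad q_{\lfloor n/2\rfloor}\le Cq_n .$$
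The probabilities $\mu^*_n/q_n$ are thus tight and, as in (\ref{sup}), have bounded densities. They put half their mass on a fixed compact set disjoint from $\cN$. Hence $\|\mu^*_n\|\le C\mu^*_n(h)$.

Given $\e'>0$, Proposition \ref{approx} provides $L'$ such that, for $n=\lfloor m/L'\rfloor$ and large $m$,
$$\|(L')^{\beta_k/\alpha}\mu^*_m-\mu^*_n(h)\nu\|\le\e'\|\mu^*_n\|\le C\e'\mu^*_n(h).$$
As $\e'$ is arbitrary,
\begin{equation}\label{star}
\|\mu^*_m/q_m-\nu\|\to0 .
\end{equation}
In particular $\nu$ has a bounded density. For $t>1$, (\ref{star}) and Lemma \ref{conv} give $q_{\lfloor tn\rfloor}/q_n\to\nu T_t1=t^{-\beta_k/\alpha}$. So $q_n$ varies regularly with the stated index.

\medskip
{\bf Completion of the proof.} Given $\x$, let $i\ge j_0$ be the least index with $|\x|\le c_{n_i}$. Lemma \ref{prod}, with reference sequence $\mu^*$, provides a number $g_A(\x)$ such that
\begin{equation}\label{cmp}
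\|\mu^\x_{n_j}-g_A(\x)\mu^*_{n_j}\|\le C2^{i-j}\,\frac{\|\mu^\x_{n_i}\|}{q_{n_i}}\,q_{n_j}\qquad(j\ge i).
\end{equation}
We need a matching lower bound on $g_A(\x)$. Let $\rho$ be the restriction of $\mu^\x_{n_i}$ to the points of norm at most $M+1$ with all gaps at least $1$. The measure $\mu^\x_{n_i}$ is the translate of $\mu^{\x,\x}_{n_i}$ by $\x/c_{n_i}$. Lemma \ref{sep} therefore gives $\|\mu^\x_{n_i}\|\le C\rho(h)$. Also $\|\rho\|\le B\rho(h)$, so we may use $\rho$ to start the reference sequence in Lemma \ref{prod}. We obtain, for $j>i$,
$$q_{n_j}\le C\,\frac{q_{n_i}}{\rho(h)}\,(\rho K_{n_i,n_j})(h)\le C\,\frac{q_{n_i}}{\|\mu^\x_{n_i}\|}\,\mu^\x_{n_j}(h).$$
Dividing by $q_{n_j}$ and letting $j\to\infty$ gives $g_A(\x)\ge c\|\mu^\x_{n_i}\|/q_{n_i}>0$. Insert this in (\ref{cmp}) and use (\ref{free}):
$$\|\mu^\x_n-g_A(\x)\mu^*_n\|\le C2^{i-j}g_A(\x)q_n\qquad(n_j\le n<n_{j+1},\ j\ge i).$$
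If $n\to\infty$ and $|\x|/c_n\to0$, then $j-i\to\infty$. By (\ref{star}), $\mu^\x_n/(g_A(\x)q_n)\to\nu$ in norm. This proves (i). Part (ii) follows from (\ref{sup}), (\ref{glue}) and the regular variation of $q_n$ and $c_n$.

Finally, Lemma \ref{prod} started at $j_0$ gives $P_\x[\tau>n]\le CW(\x)q_n$ for all $\x$. Divide the identity $P_\x[\tau>n+1]=\sum_\y p^1_A(\x,\y)P_\y[\tau>n]$ by $q_n$ and use dominated convergence. This shows that $g_A$ is harmonic. \qed

\section{The exponent in case $k=3$}

Let $k=3$ and let $Y$ be symmetric. A linear time change does not affect $\beta=\beta_3$, so we take $Ee^{i\theta Y_t}=e^{-t|\theta|^\alpha}$. By Theorem \ref{t2}(iii),
$$\gamma_*:=\beta-\alpha+1\in[0,\alpha).$$
Let $Q_t$ be the semigroup of $\bY$ without killing, and $\cL=\cL_1+\cL_2+\cL_3$ its generator. We use the standard estimates
\begin{equation}\label{dens}
\p_1(y)\asymp(1+|y|)^{-1-\alpha},\qquad|\p_1^{(j)}(y)|\le C_j(1+|y|)^{-1-\alpha-j}.
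\end{equation}
They show that if $|f|\le CW_{b'}$ for some $b'<\alpha$, then $Q_tf$ is smooth and solves $\partial_tQ_tf=\cL Q_tf$ for $t>0$.

\subsection{The charge on the collision set}

By (\ref{h}), $h$ is homogeneous of degree $\beta$. It is invariant under permutations, under $\y\mapsto-\y$, and under translations along $(1,1,1)$. The eigenvalue equation becomes
\begin{equation}\label{inv}
E_\y[h(\bY_t);\zeta>t]=h(\y).
\end{equation}
For an even function $f$ on $\R$, define the measure
$$\lambda[f]=\sum_{\{i,j\}}f(y_l-y_i)\,\delta(y_i-y_j)\,d\y ,$$
where the sum is over the three pairs and $l$ is the remaining index. Put $\lambda_\gamma=\lambda[\,|\cdot|^\gamma]$ for $0\le\gamma<\alpha$. Bounding the density of one member of the pair by its supremum gives
\begin{equation}\label{Qlam}
Q_t\lambda_\gamma(\y)\le Ct^{-1/\alpha}(t^{1/\alpha}+|\y|)^\gamma .
\end{equation}

\begin{lem}\label{charge} There is $c_0>0$ such that $\partial_tQ_th=c_0Q_t\lambda_{\gamma_*}$ for $t>0$.
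\end{lem}
\begin{proof} By (\ref{inv}),
\begin{equation}\label{diff}
t^{-1}(Q_th-h)(\y)=t^{-1}E_\y[Q_{t-\zeta}h(\bY_\zeta);\zeta\le t]\ge0 .
\end{equation}
For $\phi\in C_c^\infty$, the function $\cL_i\phi$ is $O((1+|y_i|)^{-1-\alpha})$ and has compact support in the other variables. So $\int W|\cL\phi|<\infty$. As $t\downarrow0$, the left side of (\ref{diff}) therefore converges to the distribution $\lambda:\phi\mapsto\int h\,\cL\phi$. Being non-negative, $\lambda$ is a Radon measure.

We show that $\lambda$ is carried by $\cN$. Take $b<b'<\alpha$. We have $Q_sh\le CW_b$ for $s\le1$, and $Q_sh\to h$ locally uniformly as $s\downarrow0$. Hence $\sup_\cN Q_sh/W_{b'}\to0$. For $\y$ in a compact set disjoint from $\cN$, the event $\zeta\le t$ forces some coordinate to move by a fixed amount. So (\ref{tail}) gives $E_\y[W_{b'}(\bY_\zeta);\zeta\le t]\le Ct$. Thus (\ref{diff}) tends to zero uniformly on that compact set.

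The measure $\lambda$ has the symmetries of $h$, and $\lambda(rE)=r^{2+\gamma_*}\lambda(E)$ for $r>0$. On the half-plane $\{(v,v,v+u):u>0\}$, translation invariance and this scaling force $\lambda=c_0u^{\gamma_*}du\,dv$. By symmetry the six half-planes of $\cN$ carry the same constant. On the line $y_1=y_2=y_3$ a non-zero translation invariant measure scales with exponent $1$, so the line has no mass. Hence $\lambda=c_0\lambda_{\gamma_*}$.

Convolve the identity $Q_t\phi-\phi=\int_0^tQ_s\cL\phi\,ds$ with $h$. Fubini's theorem applies because $W$ is submultiplicative, and it gives $Q_th-h=\int_0^tQ_s\lambda\,ds$ a.e. Applying $Q_r$, $r>0$, we get $Q_{t+r}h-Q_rh=\int_r^{t+r}Q_s\lambda\,ds$ everywhere. Finally $c_0>0$, since $Q_th(0)=t^{\beta/\alpha}Q_1h(0)$ is not constant.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Define smooth functions on $\R$ by
$$F(x)=c_0^{-1}Q_1h(0,0,x),\qquad m_\gamma(x)=Q_1\lambda_\gamma(0,0,x)\quad(0\le\gamma<\alpha).$$
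By (\ref{Qlam}), $m_\gamma(x)=O(|x|^\gamma)$ at infinity. The boundary condition $h(0,0,x)=0$ and Lemma \ref{charge} give
\begin{equation}\label{growth}
F(x)=\int_0^1Q_t\lambda_{\gamma_*}(0,0,x)\,dt=O(|x|^{\gamma_*}).
\end{equation}
For a smooth $f$ that is $O(|x|^\gamma)$ at infinity, and for $\gamma<s<4$, put
\begin{gather*}
\delta_xf=f(2x)-4f(x)+6f(0)-4f(-x)+f(-2x),\\
\Lambda_sf=\int_0^\infty\delta_xf\,\frac{dx}{x^{1+s}}\bigg/\int_0^\infty16\sin^4\frac x2\,\frac{dx}{x^{1+s}} .
\end{gather*}
Then $\Lambda_s\cos(\theta\,\cdot)=|\theta|^s$. Since $\delta_xf$ is the second difference with step $2x$ minus four times that with step $x$, $-\Lambda_\alpha f$ is the generator of $Y$ applied to $f$ at $0$. Set $I(\gamma,s)=\Lambda_sm_\gamma$.

\begin{lem}\label{ident} For $0\le\gamma<\alpha$ and $\gamma_*<s<4$,
\begin{gather}
I(\gamma,\alpha)=\frac{1-\gamma}{3\alpha}\,m_\gamma(0),\label{i1}\\
I(\gamma_*,s)=\frac{\beta-s}\alpha\,\Lambda_sF,\qquad\Lambda_\alpha F=-\frac13\,m_{\gamma_*}(0).\label{i2}
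\end{gather}
\end{lem}
\begin{proof} Both $Q_t\lambda_\gamma$ and $Q_th$ solve $\partial_tu=\cL u$ and are symmetric in the coordinates. So $\partial_tu=3\cL_3u$ at the origin. Since $Q_t\lambda_\gamma(0)=t^{(\gamma-1)/\alpha}m_\gamma(0)$, this gives (\ref{i1}). With Lemma \ref{charge} it also gives the second part of (\ref{i2}).

Differentiating $Q_th(0,0,x)=c_0t^{\beta/\alpha}F(xt^{-1/\alpha})$ at $t=1$ gives $\alpha m_{\gamma_*}=\beta F-xF'$. Apply $\Lambda_s$ and integrate by parts. The boundary terms vanish because $\delta_xF=O(x^4)$ at zero and (\ref{growth}) holds at infinity. This proves the first part of (\ref{i2}).
\end{proof}

\begin{lem}\label{eval} $I(0,s)>0$ for $0<s<4$. For $0<\gamma<\alpha$ and $\gamma<s<4$,
$$I(\gamma,s)=\frac{C_\gamma\Gamma(z)}{\pi\alpha}\,J(\gamma,z),\qquad z=\frac{s+1-\gamma}\alpha,$$
where $1/C_\gamma=\int_0^\infty(1-\cos\theta)\theta^{-1-\gamma}d\theta$ and
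$$J(\gamma,z)=\int_0^\infty\big[2^{1-z}-\psi(u)^{-z}-\psi(-u)^{-z}\big]\frac{du}{u^{1+\gamma}}-\frac12\int_{-\infty}^\infty\psi(u)^{-z}du .$$
\end{lem}
\begin{proof} Put $\Psi(\theta,r)=|\theta|^\alpha+|r|^\alpha+|\theta+r|^\alpha$. By Fourier inversion, $Q_1$ maps the measure $\cos(\theta(y_3-y_1))\delta(y_1-y_2)d\y$ to the function
$$\frac1{2\pi}\int_\R e^{-\Psi(\theta,r)}\cos\big(\theta(y_3-y_1)+r(y_2-y_1)\big)\,dr .$$
Let $f_\theta(x)=Q_1\lambda[\cos(\theta\,\cdot)](0,0,x)$. Summing over the three pairs gives
$$f_\theta(x)=\frac1{2\pi}\int_\R e^{-\Psi(\theta,r)}(\cos\theta x+2\cos rx)\,dr,$$
and hence
$$\Lambda_sf_\theta=\frac1{2\pi}\int_\R e^{-\Psi(\theta,r)}(|\theta|^s+2|r|^s)\,dr .$$
In particular $I(0,s)=\Lambda_sf_0>0$.

For $\gamma>0$ we have $m_\gamma=C_\gamma\int_0^\infty(f_0-f_\theta)\theta^{-1-\gamma}d\theta$, and $f_0-f_\theta$ comes from a non-negative measure. We may apply $\Lambda_s$ under this integral. For $x\ge1$ the interchange is justified by positivity and $m_\gamma=O(|x|^\gamma)$. For $x\le1$ it is justified by the bound $|\delta_x(f_0-f_\theta)|\le Cx^4(f_0-f_\theta)(0)$, which follows from (\ref{dens}). Thus
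\begin{align*}
\frac{2\pi}{C_\gamma}I(\gamma,s)={}&2\int_0^\infty\!\!\int_0^\infty r^s\big[2e^{-2r^\alpha}-e^{-\Psi(\theta,r)}-e^{-\Psi(\theta,-r)}\big]dr\,\frac{d\theta}{\theta^{1+\gamma}}\\
&-\int_0^\infty\!\!\int_\R\theta^{s}e^{-\Psi(\theta,r)}dr\,\frac{d\theta}{\theta^{1+\gamma}}.
\end{align*}
Substitute $\theta=ru$ in the first integral and $r=\theta u$ in the second. The bracket is then $O((1\wedge u^\alpha)e^{-r^\alpha/2})$, so the first integral converges absolutely. The identity $\int_0^\infty r^{s-\gamma}e^{-ar^\alpha}dr=\alpha^{-1}\Gamma(z)a^{-z}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The function $J$ is smooth for $0<\gamma<\alpha$ and $z>1/\alpha$. Taking $\gamma=1$ in (\ref{i1}) gives $J(1,1)=0$. Subtracting this from $J(\gamma,1)$, we get
\begin{equation}\label{JPhi}
J(\gamma,1)=\int_0^\infty\frac{D(u)}{u^{1+\gamma}}\,du-\frac12\int_\R\frac{du}{\psi(u)}=(1-\gamma)\,\Phi(\gamma+\alpha-1).
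\end{equation}
Lemma \ref{eval} therefore gives
\begin{equation}\label{diag}
I(\gamma,\gamma+\alpha-1)=\frac{C_\gamma}{\pi\alpha}\,(1-\gamma)\,\Phi(\gamma+\alpha-1)\qquad(0<\gamma<\alpha).
\end{equation}
Since $\gamma_*<\beta<3$, we may take $s=\beta$ in (\ref{i2}), which gives $I(\gamma_*,\beta)=0$. By Lemma \ref{eval} this rules out $\gamma_*=0$. If $\gamma_*\ne1$, then (\ref{diag}) gives $\Phi(\beta)=0$.

Suppose now that $\gamma_*=1$, that is, $\beta=\alpha$. By (\ref{i1}) and (\ref{i2}), respectively,
$$\partial_\gamma I(1,\alpha)=-\frac{m_1(0)}{3\alpha},\qquad\partial_sI(1,\alpha)=-\frac{\Lambda_\alpha F}\alpha=\frac{m_1(0)}{3\alpha}.$$
So the left side of (\ref{diag}) has derivative zero at $\gamma=1$, which means that $\Phi(\alpha)=0$. Thus $\Phi(\beta)=0$ in every case. The zero is unique because $\Phi$ is strictly decreasing.
\end{proof}

\section{Appendices}

{\bf A.}\; {\sc Products of kernels that are nearly of rank one.}

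\medskip
The following lemma is a version of the classical Poincar\'e--Perron argument.

\begin{lem}\label{prod} Let $h\ge0$ and $\nu\ge0$ have finite norms, with $\nu(h)=1$, and let $B\ge\|\nu\|+1$. There are $\e_0>0$ and $C$, depending only on $B$ and $\|h\|$, with the following property. Let $K_j$ be non-negative kernels with $\|K_j-h\otimes\nu\|\le\e\le\e_0$. Let $\mu_0\ge0$ satisfy $0<\|\mu_0\|\le B\mu_0(h)$. Then the reference sequence $\mu_j=\mu_0K_1\cdots K_j$ satisfies $\frac12\le\mu_j(h)/\mu_{j-1}(h)\le2$ and
\begin{equation}\label{A1}
\|\mu_j/\mu_j(h)-\nu\|\le C\e\qquad(j\ge1).
\end{equation}
For any measure $\rho_0$ of finite norm, $\rho_j=\rho_0K_1\cdots K_j$ satisfies, with some number $a$,
$$\|\rho_j\|+2^j\|\rho_j-a\mu_j\|\le C\,\|\rho_0\|\,\mu_j(h)/\mu_0(h).$$
\end{lem}

The last two estimates are unchanged if the kernels are multiplied by positive constants. A finite sequence of kernels may be extended by $h\otimes\nu$.

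\begin{proof} If $\|\mu_j\|\le B\mu_j(h)$, then $\|\mu_{j+1}-\mu_j(h)\nu\|\le\e B\mu_j(h)$. Hence $\mu_{j+1}(h)/\mu_j(h)=1+O(\e)$, and (\ref{A1}) holds for $j+1$. For small $\e$ this gives $\|\mu_{j+1}\|\le B\mu_{j+1}(h)$, so the induction continues.

Write $\rho_j=a_j\mu_j+r_j$ with $r_j(h)=0$. Then $\|r_jK_{j+1}\|\le\e\|r_j\|$, and
$$a_{j+1}-a_j=\frac{(r_jK_{j+1})(h)}{\mu_{j+1}(h)},\qquad r_{j+1}=r_jK_{j+1}-(a_{j+1}-a_j)\mu_{j+1}.$$
With $s_j=\|r_j\|/\mu_j(h)$ this gives $s_{j+1}+|a_{j+1}-a_j|\le C\e s_j\le s_j/2$. Since $s_0+|a_0|\le C\|\rho_0\|/\mu_0(h)$, the claim follows with $a=\lim a_j$.
\end{proof}

\noindent{\bf B.}\; {\sc The function $\Phi$ and the proof of Corollary \ref{c1}.}

\medskip
For $u>0$ put $a_\pm=u^\alpha+|1\pm u|^\alpha$. Then
\begin{equation}\label{B1}
D(u)=\frac{a_+a_--1}{(1+a_+)(1+a_-)},\qquad1-D(1/u)=u^\alpha(1-D(u)).
\end{equation}
By the Schwarz inequality and the subadditivity of $t^{\alpha/2}$,
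$$a_+a_-\ge\big(u^\alpha+|1-u^2|^{\alpha/2}\big)^2\ge\big(u^2+|1-u^2|\big)^\alpha\ge1 .$$
Hence $0\le D\le1$. Expanding (\ref{B1}) gives, uniformly for $1\le\alpha\le2$,
\begin{equation}\label{B2}
D(u)=\tfrac12u^\alpha-\tfrac\alpha4u^2+O(u^{2\alpha})\qquad(0<u\le1).
\end{equation}
So $\Phi$ is finite on $(\alpha-1,2\alpha-1)$. It is strictly decreasing because $(u^t-1)/t$ is strictly increasing in $t$ for $u\ne1$.

\medskip
(i)\, The number $\beta_3-\alpha$ has the sign of $\Phi(\alpha)$. Now apply Theorem \ref{t2}(i).

\medskip
(ii)\, By (\ref{JPhi}), (\ref{B1}) and (\ref{B2}), uniformly for $0<\gamma\le1/2$,
$$J(\gamma,1)=\frac1\gamma-\frac1{2(\alpha-1)}+O(1).$$
Hence $\gamma_*\sim2(\alpha-1)$ as $\alpha\downarrow1$, which is the first relation.

For $\alpha$ near $2$, (\ref{B2}) gives
$$J(\gamma,1)=\frac{(2-\alpha)(2+\alpha-\gamma)}{4(\alpha-\gamma)(2-\gamma)}+H(\alpha,\gamma),$$
where $H$ extends continuously to $[\frac32,2]\times(0,2]$ and
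$$H(2,\gamma)=\int_0^\infty\frac{u^{3-\gamma}\,du}{1+u^2+u^4}-\frac\pi{2\sqrt3}.$$
This function of $\gamma$ is convex, with $H(2,1)=0$ and $H(2,2)=-\pi/(6\sqrt3)$. So it is negative on $(1,2]$. By (\ref{JPhi}), each fixed $\gamma\in(1,2)$ is less than $\gamma_*$ when $\alpha$ is near $2$. Thus $\gamma_*\to2$, and $J(\gamma_*,1)=0$ yields
$$(\alpha-\gamma_*)(2-\gamma_*)\sim3\sqrt3\,(2-\alpha)/\pi .$$
The two factors on the left differ by $2-\alpha$, and $3-\beta_3=(2-\gamma_*)+(2-\alpha)$. The second relation follows.

\medskip
(iii)\, By (\ref{B1}),
$$\Phi(\alpha)=1-\frac1{(1+\alpha)^2}-\int_0^1D(u)(u^{-2}-u^\alpha)\log\frac1u\,du .$$
Let $\alpha=3/2$ and $u\le1/16$. Then $a_+a_--1\ge2u^{3/2}-\frac32u^2\ge\frac{13}8u^{3/2}$ and $(1+a_+)(1+a_-)\le4.1$. So $D(u)(u^{-2}-u^\alpha)\ge0.39\,u^{-1/2}$. The integrand is non-negative on the rest of $(0,1)$, and therefore
$$\Phi(3/2)\le0.84-0.39\,(1+\tfrac12\log16)<0 .$$
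Hence $\beta_3<3/2$. \qed

\end{document}
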